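\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem,euscript}
\usepackage[colorlinks]{hyperref}
\setlist[enumerate]{format=\normalfont}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\Curve}{\mathrm{C}}
\newcommand{\GV}{\mathrm{GV}}
\newcommand{\Lcon}{\Lambda_{\mathrm{con}}}
\newcommand{\Ct}{\C[\![t]\!]}
\newcommand{\scrA}{\EuScript{A}}
\newcommand{\scrH}{\EuScript{H}}
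\newcommand{\scrL}{\EuScript{L}}
\newcommand{\scrN}{\EuScript{N}}
\newcommand{\scrO}{\EuScript{O}}
\newcommand{\scrR}{\EuScript{R}}
\newcommand{\scrV}{\EuScript{V}}
\newcommand{\scrX}{\EuScript{X}}
\newcommand{\scrY}{\EuScript{Y}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\ext}{ext}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Sh}{Sh}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\length}{length}

\begin{document}

\title[GV invariants of arbitrary cDV singularities]{Gopakumar--Vafa invariants associated to arbitrary cDV singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This paper extracts Gopakumar--Vafa (GV) invariants from the contraction algebra of any crepant partial resolution of any compound Du Val singularity. The singularity need not be isolated, and the partial resolution need not be smooth. We (1) define generalised GV invariants in all Dynkin types and compute them from the root system, (2) prove that they satisfy Toda's formula, and (3) prove that the isomorphism class of the contraction algebra determines them. In fact, we (4) reconstruct the whole moduli scheme of curves in each class from traces of representations of the contraction algebra. Parts (1)--(3) extend results of Hao Zhang from $cA_n$ singularities to all cDV singularities.
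\end{abstract}
\maketitle

\setcounter{tocdepth}{1}
\tableofcontents
\parindent 0pt
\parskip 5pt

\section{Introduction}

Gopakumar--Vafa (GV) invariants are integer-valued virtual counts of curves on a Calabi--Yau 3-fold. In genus zero, Katz \cite{Kat} defines them using the moduli scheme of one-dimensional stable sheaves of Euler characteristic one. A crepant contraction $\pi\colon\scrX\to\Spec\scrR$ onto a compound Du Val (cDV) singularity also has a noncommutative invariant, the contraction algebra $\Lcon(\pi)$ of Donovan and Wemyss \cite{DW1,DW2}. One would like to read the curve counts from this algebra.

This is well understood for smooth flops, that is, when $\scrX$ is smooth and $\scrR$ is isolated. Toda's formula expresses $\dim_\C\Lcon(\pi)$ in terms of GV invariants \cite{T,NW}, and the algebra determines these invariants \cite{HT} and even $\scrR$ itself \cite{JKM}. For a smooth flop of a single curve, Karmazyn and Pan \cite{KP} recover the GV invariants from the unique semisimple deformation of $\Lcon(\pi)$, following Jelisiejew and Smoktunowicz \cite{JS} in types $A$ and $D$; see also \cite{Bi}.

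Zhang \cite{Z} removed both the smoothness and the isolatedness hypotheses in type $A$. He defined generalised GV invariants for all crepant partial resolutions of $cA_n$ singularities, proved Toda's formula for them, and showed that the contraction algebra determines them \cite[1.1, 1.2]{Z}.

Here we remove the remaining hypothesis, on the Dynkin type. This requires a different method. In type $A$ a contributing curve class is determined by its support, so idempotents suffice to separate the invariants, whereas in general each of $\Curve,2\Curve,\dots,6\Curve$ can contribute. The methods for smooth flops do not apply either, since $\Lcon(\pi)$ need not be finite dimensional, need not be a Jacobi algebra, and does not determine $\scrR$ (cf.\ \cite{Bo}).

\subsection{Singular Invariants}
Let $\pi\colon\scrX\to\Spec\scrR$ be any crepant partial resolution of any complete local cDV singularity, with exceptional curves $\Curve_j$, $j\in J$. For a curve class $\beta=\sum\beta_j\Curve_j$, let $\Sh_\beta(\pi)$ be the Hilbert scheme of curves $D$ in the fibres of $\pi$ with class $\beta$ and $\chi(\scrO_D)=1$. This is Katz's moduli scheme (see \ref{rmk:stable}). We define the \emph{generalised GV invariant}
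\[
N_\beta(\pi):=\dim_\C \mathrm{H}^0\big(\scrO_{\Sh_\beta(\pi)}\big)\in\N\cup\{\infty\}.
\]

A Du Val hyperplane section $t=0$ of $\Spec\scrR$ identifies $J$ with a set of vertices of a Dynkin diagram, and exhibits $\pi$ as the pullback of a universal family along an arc $\mu$. Write $d_\beta$ for the product of the roots whose restriction to $J$ is $\beta$. It is a function on the base of the universal family.

\begin{prop}[\ref{cor:order}, \ref{thm:Toda}, \ref{prop:compare}]\label{intro:Toda}
For every curve class $\beta$ we have $N_\beta(\pi)=\ord_t\mu(d_\beta)$, and this is the invariant of \cite{Z} when $\scrR$ is $cA_n$. Moreover, for all $i,j\in J$,
\[
\dim_\C e_i\Lcon(\pi)e_j=\sum_\beta\beta_i\,\beta_j\,N_\beta(\pi).
\]
\end{prop}

Our main result constructs $\Sh_\beta(\pi)$ from the abstract algebra $A=\Lcon(\pi)$. Consider the scheme of representations of $A$ of dimension vector $\beta$ on which the centre acts by scalars. Call a point of its nilpotent locus \emph{large} if its closure has dimension at least $\sum\beta_j^2-1$, which is the dimension of the orbit of a simple representation. Let $T_\beta(A)$ be the commutative algebra generated by the germs, at the large points, of the trace functions $\tr(a)$ with $a\in A$ (see \ref{def:T}).

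\begin{theorem}[\ref{thm:main}]\label{intro:main}
For every crepant partial resolution $\pi$ of a cDV singularity and every curve class $\beta$,
\[
\Sh_\beta(\pi)\cong\Spec T_\beta\big(\Lcon(\pi)\big).
\]
In particular, $N_\beta(\pi)=\dim_\C T_\beta(\Lcon(\pi))$.
\end{theorem}

For a single curve $\Curve$ and $\beta=\Curve$, the ring $T_\beta(A)$ is the abelianisation of $A$, and the statement goes back to \cite{DW1}. For general $\beta$ the isomorphism of schemes appears to be new even for smooth flops. It has the following consequence.

\begin{theorem}[\ref{thm:determine}]\label{intro:determine}
Let $\pi_1$ and $\pi_2$ be crepant partial resolutions of cDV singularities, of any Dynkin types. If $\Lcon(\pi_1)\cong\Lcon(\pi_2)$ as $\C$-algebras, then there is an incidence-preserving bijection $\sigma$ between their exceptional curves such that, for every curve class $\beta$,
\[
\Sh_\beta(\pi_1)\cong\Sh_{\sigma\beta}(\pi_2)\qquad\text{and}\qquad N_\beta(\pi_1)=N_{\sigma\beta}(\pi_2).
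\]
\end{theorem}

In type $A$ the curves form a chain, so $\sigma$ preserves or reverses their order, and the numerical statement is \cite[1.2]{Z}.

\subsection{The Smooth Case}
When $\scrX$ is smooth, the classical invariant $\GV_\beta(\pi)$ is obtained from $\Sh_\beta(\pi)$ using Behrend's function. The next result extends \cite[1.4]{Z} to all Dynkin types, again allowing non-isolated singularities.

\begin{cor}[\ref{prop:compare}, \ref{cor:smooth}]
For a crepant resolution $\pi$ of a cDV singularity, $\GV_\beta(\pi)=N_\beta(\pi)$ whenever $N_\beta(\pi)$ is finite. Whether or not it is finite, the contraction algebra determines all $\GV_\beta(\pi)$, up to relabelling the curves.
\end{cor}

We do not pursue the question, also studied in \cite{Z}, of which tuples of invariants occur. For smooth flops of a single curve it is answered in \cite{BW,KP}.

\subsection{Method}
We identify both sides of \ref{intro:main} with the pullback along $\mu$ of the normalisation of the hypersurface $d_\beta=0$.

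For smooth flops, the relation between this hypersurface and curve counting is due to Bryan, Katz and Leung \cite{BKL}, and to Nabijou and Wemyss \cite{NW} for several curves. As in \cite{Kar,KP}, we study the contraction algebra through a corner of a deformed preprojective algebra. The input \ref{prop:CM} on this algebra rests on \cite{ER,ELR} and is contained in \cite{KP}, and our determinantal proof of Toda's formula is the several-vertex version of the proof given there.

Three further steps separate the individual curve classes. First, the freeness theorem of \cite{ABCHT} shows that every function on the normalisation is a trace (\S\ref{sec:traces}). Second, an Ext computation (\S\ref{sec:ext}) shows that the universal Hilbert scheme, and the universal representation scheme at its large points, are complete intersections. Third, a Jacobian argument shows that no trace is lost when the whole centre, rather than only $t$, is required to act by scalars (\S\ref{sec:reconstruct}). This last step removes the dependence on the hyperplane section.

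\subsection*{Conventions}
We work over $\C$, and $\N$ contains $0$.
\begin{enumerate}
\item A \emph{curve class} is a nonzero element $\beta\in\N^J$. The sum of the entries of a vector $\alpha$ is written $|\alpha|$.
\item We set $\ord_t0=\infty$ and $0\cdot\infty=0$.
\item Modules are left modules, and $\hom$, $\ext^i$ denote the dimensions of $\Hom$, $\Ext^i$.
\end{enumerate}

\section{Preliminaries and Recap}

\subsection{Root Systems}
Let $\Delta$ be an ADE Dynkin diagram with $n$ vertices. Let $\Delta\cup\{0\}$ be the extended diagram, with minimal imaginary root $\delta$, so that $\delta_0=1$. The symmetric bilinear form $(-,-)$ on $\Z^{\Delta\cup\{0\}}$ is even, has radical $\Z\delta$, and is positive definite on $\Z^\Delta$. The root system is $\Phi=\{\alpha\in\Z^\Delta\mid(\alpha,\alpha)=2\}$, with positive roots $\Phi^+$.

Set $S:=\C[\![\lambda_i\mid i\in\Delta]\!]$, with maximal ideal $\m_S$. We identify $\alpha\in\Z^\Delta$ with the linear form $\sum\alpha_i\lambda_i$, so the Weyl group acts on $S$. For a root $\alpha$, write $k(\alpha)$ for the fraction field of $S/(\alpha)$.

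\begin{notation}
Fix a nonempty subset $J\subseteq\Delta$ and put $I:=\Delta\setminus J$. Let $\Phi_I^+$ be the set of positive roots supported on $I$, and let $W_I$ be the corresponding parabolic subgroup. The ring $S_J:=S^{W_I}$ is a power series ring in $n$ variables, over which $S$ is finite and free. For a curve class $\beta\in\N^J$, set
\[
\Phi_\beta:=\{\alpha\in\Phi^+\mid\alpha|_J=\beta\},\quad
d_\beta:=\prod_{\alpha\in\Phi_\beta}\alpha,\quad
E_\beta:=\prod_{\alpha\in\Phi_\beta}S/(\alpha),\quad
U_\beta:=E_\beta^{W_I}.
\]
The group $W_I$ permutes $\Phi_\beta$, so $d_\beta\in S_J$, and $U_\beta$ is a finite $S_J$-algebra. If $\Phi_\beta=\emptyset$, then $d_\beta=1$ and $U_\beta=0$.
\end{notation}

\begin{lemma}\label{lem:U}
Let $\alpha\in\Phi_\beta$. Then $U_\beta$ is a power series ring in $n-1$ variables, and the projection $U_\beta\to S/(\alpha)$ makes $S/(\alpha)$ a finite free $U_\beta$-module.
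\end{lemma}
\begin{proof}
Elements of $\Phi_\beta$ pair with roots in $\Phi_I^+$ to $0$ or $\pm1$, and any two differ by an element of $\Z^I$. So their orthogonal projections to the span of $I$ are minuscule (or zero) weights in one class modulo the root lattice, and their components orthogonal to this span agree. Such weights are conjugate, hence $W_I$ is transitive on $\Phi_\beta$.

Thus $U_\beta$ is the ring of invariants in $S/(\alpha)$ of the stabiliser of $\alpha$ in $W_I$. This stabiliser is generated by reflections in roots orthogonal to $\alpha$, so Chevalley's theorem applies.
\end{proof}

\begin{lemma}\label{lem:det}
Let $M$ be a finite $S_J$-module such that $M\otimes_{S_J}S$ is zero or Cohen--Macaulay of dimension $n-1$. Suppose that the order of $d\in S_J$ at each height one prime of $S$ equals the length of $M\otimes_{S_J}S$ at that prime. Then for every local homomorphism $\mu\colon S_J\to\Ct$,
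\[
\dim_\C M\otimes_{S_J}\Ct=\ord_t\mu(d).
\]
\end{lemma}
\begin{proof}
By faithful flatness, $M$ is a torsion module of projective dimension at most one. It is therefore the cokernel of a square matrix, whose determinant is $d$ up to a unit. The cokernel of a square matrix over $\Ct$ has dimension equal to the order of its determinant, also when the determinant is zero.
\end{proof}

\subsection{Algebraic Preliminaries}
Let $A$ be a module-finite algebra over a commutative noetherian $\C$-algebra $O$, with a complete set of orthogonal idempotents $e_j$. Given a dimension vector $\beta$, put $V_\beta:=\bigoplus_j\C^{\beta_j}$. We write $\Rep_\beta(A/O)$ for the affine $O$-scheme of finite type whose points over a commutative $O$-algebra $B$ are the $O$-algebra homomorphisms $A\to\End(V_\beta)\otimes B$ sending each $e_j$ to the $j$-th projector. It commutes with base change in $O$, and each $a\in A$ defines a function $\tr(a)$ on it.

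Orient the extended diagram, and put $\lambda_0:=-\sum_{i\in\Delta}\delta_i\lambda_i$. The deformed preprojective algebra \cite{CBH} is the path algebra of the double quiver over $\C[\lambda_i\mid i\in\Delta]$, modulo
\[
\sum_a[a,a^*]=\sum_i\lambda_ie_i.
\]
It is graded, with arrows in degree one and the $\lambda_i$ in degree two. Let $\Lambda$ be its completion, which is flat over $S$. The completed preprojective algebra $P:=\Lambda/\m_S\Lambda$ is finite over its noetherian centre and has global dimension two. For finite dimensional $P$-modules $L,L'$ with dimension vectors $b,b'$,
\begin{equation}\label{eq:CY}
\Ext^i_P(L,L')\cong\Ext_P^{2-i}(L',L)^*,\qquad\sum_i(-1)^i\ext^i_P(L,L')=(b,b').
\end{equation}
Set
\[
\scrA:=\Lambda/\langle e_0\rangle,\qquad\Pi:=\scrA/\m_S\scrA,\qquad e:=\sum_{j\in J}e_j,\qquad f:=e_0+e.
\]
The preprojective algebra $\Pi$ of $\Delta$ is finite dimensional, so $\scrA$ is finite over $S$.

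For $\xi\in S^\Delta$, write $\xi(\alpha):=\sum\alpha_i\xi_i$ and $e_\xi:=\sum\xi_ie_i$. The module of logarithmic derivations of a subset $\Psi\subseteq\Phi^+$ is
\[
\Der(\Psi):=\{\xi\in S^\Delta\mid\xi(\gamma)\in(\gamma)\text{ for all }\gamma\in\Psi\}.
\]
The following is contained in \cite{KP}. We include a short deduction from \cite{ER,ELR}.

\begin{prop}\label{prop:CM}
With notation as above, the following holds.
\begin{enumerate}
\item The $S$-module $\scrA$ is Cohen--Macaulay, with support the union of the root hyperplanes. For $\alpha\in\Phi^+$, the localisation $\scrA_{(\alpha)}$ is a central simple $k(\alpha)$-algebra, whose simple module over the algebraic closure has dimension vector $\alpha$.
\item The $S$-module $\scrA/[\scrA,\scrA]$ is generated by the $e_i$, and $e_\xi\in[\scrA,\scrA]$ if and only if $\xi\in\Der(\Phi^+)$.
\end{enumerate}
\end{prop}
\begin{proof}
At a geometric point of $\Spec S$, the dimension vectors of the simple $\scrA$-modules are the positive roots that vanish there and are not sums of two or more such roots \cite[1.2]{CB}. This gives the support. It also gives a simple module of dimension vector $\alpha$ over $\overline{k(\alpha)}$, so the lengths of $\scrA$ and $\scrA/[\scrA,\scrA]$ at $(\alpha)$ are at least $|\alpha|^2$ and $1$ respectively.

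Let $\q$ be generated by $n-1$ general linear forms. Then $\scrA/\q\scrA$ is the centrally extended preprojective algebra, which has dimension $\sum_{\alpha\in\Phi^+}|\alpha|^2$ by \cite{ER}. Its quotient by commutators has dimension $\#\Phi^+$ and is generated over $S/\q$ by the $e_i$ \cite[2.4, 3.1]{ELR}.

For a finite $S$-module $M$ with the above support, $\dim_\C M/\q M$ is at least the multiplicity $\sum_\alpha\length M_{(\alpha)}$, with equality only if $M$ is Cohen--Macaulay. So both modules are Cohen--Macaulay, and both lower bounds on the lengths are attained. This proves (1).

By Nakayama's lemma, the $e_i$ generate $\scrA/[\scrA,\scrA]$. Being Cohen--Macaulay, this module embeds in the product of its localisations at the primes $(\alpha)$. The reduced trace identifies these with the fields $k(\alpha)$ and sends $e_\xi$ to $\xi(\alpha)$. This proves (2).
\end{proof}

For $\alpha\in\Phi^+$ we thus have an $S$-linear map
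\begin{equation}\label{eq:tau}
\tau_\alpha\colon\scrA\to\scrA/[\scrA,\scrA]\to S/(\alpha),\qquad e_\xi\mapsto\xi(\alpha).
\end{equation}
It is the reduced trace of $\scrA_{(\alpha)}$. Since the $e_i$ generate $\scrA/[\scrA,\scrA]$, it also computes the trace on every representation of $\scrA$ of dimension vector $\alpha$ over an $S/(\alpha)$-algebra.

\subsection{Geometric Preliminaries}
Throughout, $\scrR$ is a complete local cDV singularity, that is, a three-dimensional hypersurface with a Du Val hyperplane section. A \emph{crepant partial resolution} is a projective birational morphism $\pi\colon\scrX\to\Spec\scrR$ with $\scrX$ normal and $\omega_\scrX\cong\pi^*\omega_\scrR$. We assume that $\pi$ is not an isomorphism. Its \emph{exceptional curves} are the components of the reduced closed fibre.

We recall Van den Bergh's bundle \cite[\S3.5]{V}. Consider a projective morphism $\rho$ to the spectrum of a complete local $\C$-algebra with residue field $\C$, with fibres of dimension at most one and $\mathbf{R}\rho_*\scrO=\scrO$. Let $\scrL_j$ be the line bundles dual to the curves $\Curve_j$ of the closed fibre. Let $\scrN_j$ be the extension of $\scrL_j$ by a trivial bundle given by a minimal set of generators of $\mathrm{H}^1(\scrL_j^{-1})$, and put $\scrN_0:=\scrO$. Then $\scrN:=\scrN_0\oplus\bigoplus_j\scrN_j$ is globally generated, and both $\scrN$ and its dual are tilting. For $\rho=\pi$, the \emph{contraction algebra} is
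\[
\Lcon(\pi):=\End_\scrX(\scrN)/\langle e_0\rangle,
\]
where $e_j$ denotes the projection onto $\scrN_j$.

Let $X_J$ be the partial resolution of the complete Du Val singularity of type $\Delta$ obtained from the minimal resolution by contracting the curves in $I$. We use the following standard facts on simultaneous resolution. For (1) see \cite{CBH,CS,Kar}. For (2) and (3) see \cite{P}, \cite[Theorem 1]{KM} and \cite[\S2]{BKL}. Part (4) follows from \cite[1.14]{R} and the versality in (2).

\begin{theorem}\label{thm:sim}
With notation as above, the following holds.
\begin{enumerate}
\item The minimal resolution has a semiuniversal deformation $\scrY\to\Spec S$, which is projective over $\scrV:=e_0\Lambda e_0$. On $\scrY$, the bundle $\scrN_i$ has rank $\delta_i$, and $\End_\scrY(\scrN)\cong\Lambda$ as $S$-algebras with idempotents.
\item The surface $X_J$ has a semiuniversal deformation $\scrX_J\to\Spec S_J$, which is projective over a complete local ring $\scrV_J$ with $\scrV_J\otimes_{S_J}S=\scrV$. Contracting the curves in $I$ extends to a morphism $p\colon\scrY\to\scrX_J\times_{S_J}S$.
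\item These families are completions of algebraic families with $\C^*$-actions, of positive weights on the affine bases. In the algebraic family $\scrY$, complete curves occur only over the root hyperplanes. Over a general point of $\gamma=0$, where $\gamma\in\Phi^+$, there is exactly one. It has class $\gamma$, and near it the family is the product of the simultaneous resolution of type $A_1$ with the hyperplane. Over such a point, $p$ contracts the curve if $\gamma\in\Phi_I^+$, and is an isomorphism otherwise.
\item Let $\pi$ be a crepant partial resolution of $\scrR$, and let $\scrR/(t)$ be Du Val of type $\Delta$. Then the surface $t=0$ in $\scrX$ is some $X_J$, and there is a local homomorphism $\mu\colon S_J\to\Ct$ such that
\[
\scrR\cong\scrV_J\,\widehat\otimes_{S_J}\Ct,\qquad\scrX\cong\scrX_J\times_{\scrV_J}\scrR.
\]
Conversely, every local homomorphism $\mu$ arises in this way.
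\end{enumerate}
\end{theorem}

From now on, $\pi$ comes with a choice of $t$, $\Delta$, $J$ and $\mu$ as in (4), and $\Ct$ is an $S_J$-algebra via $\mu$. Put $\Lambda_J:=\End_{\scrX_J}(\scrN)$ and $\scrA_J:=\Lambda_J/\langle e_0\rangle$. For a single vertex the next lemma is in \cite{Kar,KP}.

\begin{lemma}\label{lem:basechange}
The algebra $\scrA_J$ is finite over $S_J$, and there are isomorphisms of algebras with idempotents
\[
\Lambda_J\otimes_{S_J}S\cong f\Lambda f,\qquad
\scrA_J\otimes_{S_J}S\cong e\scrA e,\qquad
\scrA_J\otimes_{S_J}\Ct\cong\Lcon(\pi).
\]
Moreover $\End_{X_J}(\scrN)\cong fPf$ and $\Lcon(\pi)/(t)\cong e\Pi e$.
\end{lemma}
\begin{proof}
As the fibres have dimension at most one, $\mathrm{H}^1$ commutes with base change in $\scrV_J$. Hence the construction of $\scrN_j$ commutes with the base changes to $\scrV$, to $\scrR$ and to $\scrV/\m_S\scrV$. It also commutes with $p^*$, because $\mathbf{R}p_*\scrO=\scrO$ holds over the closed point of $\Spec S$ and hence everywhere. So $\scrN$ pulls back to $\bigoplus_{j\in J\cup\{0\}}\scrN_j$ on $\scrY$.

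Since $\scrN^*\otimes\scrN$ is flat over $S_J$ and has no higher cohomology, its global sections commute with base change in $S_J$. This gives $\Lambda_J\otimes_{S_J}S\cong f\Lambda f$, $\End_{X_J}(\scrN)\cong fPf$ and $\End_\scrX(\scrN)\cong\Lambda_J\widehat\otimes_{S_J}\Ct$. Now factor out $e_0$. The algebra $\scrA_J$ is an $S_J$-module summand of $e\scrA e$, so it is finite over $S_J$, and no completion is needed.
\end{proof}

\section{Traces and Extensions}
This section contains two technical results, each of which is used in both \S\ref{sec:GV} and \S\ref{sec:determine}. The first shows that $U_\beta$ consists of traces. The second controls the number of equations of the relevant moduli schemes.

\subsection{Traces}\label{sec:traces}
We use the theorem of Abe, Barakat, Cuntz, Hoge and Terao \cite[1.1]{ABCHT}: if $\Psi$ is a lower order ideal in the poset of positive roots of a root system, then its module of logarithmic derivations is free. This is unaffected by taking products of root systems, adding variables, or completing.

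\begin{prop}\label{prop:lift}
For every $u=(u_\alpha)\in U_\beta$ there exists $\xi\in\Der(\Phi_I^+)$ such that $\xi(\alpha)=u_\alpha$ in $S/(\alpha)$ for all $\alpha\in\Phi_\beta$.
\end{prop}
\begin{proof}
The roots $\gamma$ with $\gamma|_J=\ell(\gamma)\beta$ for some integer $\ell(\gamma)$ form a root system $\Phi'$. The function $\ell$ is additive, and is nonnegative on the positive system $\Phi'\cap\Phi^+$. So $\Phi_I^+=\{\ell=0\}$ and $\Psi:=\Phi_I^+\cup\Phi_\beta=\{\ell\le1\}$ are lower order ideals in this positive system, and $\Der(\Phi_I^+)$ and $\Der(\Psi)$ are free.

The map $\xi\mapsto(\xi(\alpha))_\alpha$ gives an exact sequence
\[
0\to\Der(\Psi)\to\Der(\Phi_I^+)\to E_\beta\to Q\to0.
\]
Since $E_\beta$ has projective dimension at most one, $Q$ has projective dimension at most two. Its associated primes therefore have height at most two. So it suffices to find $\xi$ after localising at a prime $\p$ of height at most two. There only the roots lying in $\p$ impose conditions, and they form a root system of rank at most two.

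If the elements of $\Psi\cap\p$ are linearly independent, then the values of $\xi$ on them can be prescribed freely. Otherwise they are the three positive roots of a system of type $A_2$, and $\ell$ takes the values $0,0,0$ or $0,1,1$ on them. In the first case take $\xi=0$.

In the second case the roots are $\gamma\in\Phi_I^+$, $\alpha\in\Phi_\beta$ and $\alpha+\gamma=s_\gamma\alpha$. Lift $u_\alpha$ to $v\in S$. Since $u$ is invariant, $s_\gamma v$ lifts $u_{\alpha+\gamma}$. Choose $\xi$ with $\xi(\alpha)=v$ and $\xi(\alpha+\gamma)=s_\gamma v$. Then $\xi(\gamma)=s_\gamma v-v\in(\gamma)$, as required.
\end{proof}

Write $\tau\colon e\scrA e\to E_\beta$ for the map with components $\tau_\alpha$, $\alpha\in\Phi_\beta$, and regard $\scrA_J$ as a subalgebra of $e\scrA e$ via \ref{lem:basechange}.

\begin{cor}\label{cor:traces}
For any curve class $\beta$, the following holds.
\begin{enumerate}
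\item $\tau(\scrA_J)=U_\beta$.
\item For each $u\in U_\beta$ there exists $a\in f\Lambda f$ such that, for all $\alpha\in\Phi_\beta$, the trace of $a$ on any representation of $\Lambda$ over $k(\alpha)$ of dimension vector $\delta+\alpha$ is $u_\alpha$.
\end{enumerate}
\end{cor}
\begin{proof}
Given $u$, choose $\xi$ as in \ref{prop:lift}. The algebra $\Lambda/\langle f\rangle=\scrA/\langle e\rangle$ is the product of the algebras $\scrA$ attached to the components of $I$, after flat base change to $S$. By \ref{prop:CM}(2) for these components, $e_\xi$ is a sum of commutators in this quotient.

(1) Since $xey\equiv eyxe$ modulo commutators, $e_\xi$ is congruent modulo $[\scrA,\scrA]$ to some $a\in e\scrA e$. Then $\tau(a)=u$.

The group $W_I$ acts semilinearly on $e\scrA e=\scrA_J\otimes_{S_J}S$, with invariants $\scrA_J$. The map $\tau$ is equivariant, since $\tau_\alpha$ restricts to the reduced trace of $(e\scrA e)_{(\alpha)}$. So $\tau(\scrA_J)\subseteq U_\beta$, and averaging $a$ over $W_I$ gives equality.

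(2) In the same way, $e_\xi-(\sum_{i\in\Delta}\delta_i\xi_i)e_0\in\Lambda$ is congruent modulo commutators to some $a\in f\Lambda f$. Its trace in dimension vector $\delta+\alpha$ is $\xi(\alpha)=u_\alpha$.
\end{proof}

\subsection{Extensions}\label{sec:ext}
Given an idempotent $f$ in any ring $\Gamma$, call a $\Gamma$-module \emph{$f$-minimal} if it has no nonzero submodule or quotient annihilated by $f$. Such modules are closed under extensions. The following is the usual intermediate extension.

\begin{lemma}\label{lem:minimal}
The functor $L\mapsto fL$ is an equivalence from $f$-minimal $\Gamma$-modules to $f\Gamma f$-modules.
\end{lemma}
\begin{proof}
Send $M$ to the quotient of $\Gamma f\otimes_{f\Gamma f}M$ by its largest submodule annihilated by $f$. This is an $f$-minimal module $L$ with $fL=M$. Conversely, if $L$ is $f$-minimal, then $\Gamma f\otimes_{f\Gamma f}fL\to L$ is surjective, and its kernel is that largest submodule.
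\end{proof}

For $P$ and $\Pi$, this equivalence and its inverse preserve finite dimensionality. The algebra $fPf$ usually has infinite global dimension, but a truncated Euler form is still well behaved. For a finite dimensional $fPf$-module $M$, set
\[
\chi_2(M):=\hom_{fPf}(M,M)-\ext^1_{fPf}(M,M)+\ext^2_{fPf}(M,M).
\]

\begin{prop}\label{prop:chi}
If $L$ is a finite dimensional $f$-minimal $P$-module with dimension vector $b$, then $\chi_2(fL)=(b,b)$.
\end{prop}
\begin{proof}
Put $M:=fL$ and $\Pi_I:=P/\langle f\rangle$, the finite dimensional preprojective algebra of $I$. Let $G$ be obtained by applying $Pf\otimes_{fPf}-$ to a resolution of $M$ by finitely generated projectives. Then $\Ext_P^k(G,N)=\Ext^k_{fPf}(M,fN)$ for every $P$-module $N$.

Let $Q$ be the cone of $G\to L$. Its cohomology modules are finitely generated and annihilated by $f$, so they are finite dimensional $\Pi_I$-modules. They lie in negative degrees, since $fL$ generates $L$. Writing $K_q:=\mathrm{H}^{-q-1}(Q)$ for $q\ge0$, there is a spectral sequence
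\begin{equation}\label{eq:ss}
\Ext^r_P(K_q,N)\Longrightarrow\Ext_P^{r+q+1}(Q,N).
\end{equation}
It is concentrated in $0\le r\le2$, and its only differentials are $\Hom_P(K_{q+1},N)\to\Ext^2_P(K_q,N)$.

First let $N$ be a finite dimensional $\Pi_I$-module. Then $\Ext_P^k(Q,N)\cong\Ext_P^k(L,N)$, which vanishes for $k\neq1$ by minimality and \eqref{eq:CY}. So \eqref{eq:ss} gives
\begin{equation}\label{eq:three}
\begin{gathered}
\Ext^1_P(K_q,N)=0,\qquad\Hom_P(K_0,N)\cong\Ext^1_P(L,N),\\
\Hom_P(K_1,N)\cong\Ext^2_P(K_0,N).
\end{gathered}
\end{equation}
By the first of these, each $K_q$ is a projective $\Pi_I$-module. The anti-involution $a\leftrightarrow a^*$ shows that the Cartan matrix of $\Pi_I$ is symmetric. Hence
\begin{equation}\label{eq:cancel}
\hom(K_0,K_1)=\hom(K_1,K_0)=\ext^2_P(K_0,K_0)=\hom(K_0,K_0).
\end{equation}

Next let $N=L$. By minimality and \eqref{eq:CY}, only $r=1$ contributes to \eqref{eq:ss}. So $\Ext_P^k(Q,L)=0$ for $k\le1$, and by \eqref{eq:three}
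\[
\ext_P^{q+2}(Q,L)=\ext^1_P(K_q,L)=\ext^1_P(L,K_q)=\hom(K_0,K_q).
\]
Thus $\ext_P^2(Q,L)=\ext_P^3(Q,L)$ by \eqref{eq:cancel}. The triangle $G\to L\to Q$ gives $\End(L)\cong\End(M)$ and an exact sequence
\begin{multline*}
0\to\Ext^1_P(L,L)\to\Ext^1_{fPf}(M,M)\to\Ext_P^2(Q,L)\\
\to\Ext^2_P(L,L)\to\Ext^2_{fPf}(M,M)\to\Ext_P^3(Q,L)\to0.
\end{multline*}
In the alternating sum of dimensions the two terms involving $Q$ cancel, and \eqref{eq:CY} gives the result.
\end{proof}

\section{Generalised GV Invariants in All Dynkin Types}\label{sec:GV}
In \S\ref{sec:moduli} we define the invariants and compute the underlying moduli schemes. In \S\ref{sec:Toda} we deduce Toda's formula and compare with the earlier definitions.

\subsection{Moduli of curves}\label{sec:moduli}

\begin{definition}
For a curve class $\beta$, let $\Sh_\beta(\pi)$ be the open and closed subscheme of the relative Hilbert scheme of $\pi$ that parametrises one-dimensional subschemes $D$ with $\chi(\scrO_D)=1$ and $\deg\scrL_j|_D=\beta_j$ for all $j\in J$. The \emph{generalised GV invariant} is $N_\beta(\pi):=\dim_\C\mathrm{H}^0(\scrO_{\Sh_\beta(\pi)})$.
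\end{definition}

\begin{remark}\label{rmk:stable}
This is the moduli scheme of one-dimensional stable sheaves of class $\beta$ with $\chi=1$. Indeed, every nonempty complete subscheme $D$ has $\mathrm{H}^1(\scrO_D)=0$, and so $\chi(\scrO_D)\ge1$. A stable sheaf with $\chi=1$ has a nonzero section, whose image $\scrO_D$ must then be the whole sheaf. Conversely, if $\chi(\scrO_D)=1$, then every proper subsheaf has $\chi\le0$, so $\scrO_D$ is stable.

Moreover, the global sections of a flat deformation of $\scrO_D$ form a free module of rank one, and a generator generates the sheaf. So deformations of $\scrO_D$ are the same as deformations of $D$. Global functions on $\scrX$ act on such a deformation by scalars, so it is automatically relative to $\Spec\scrR$.
\end{remark}

\begin{theorem}\label{thm:Hilb}
For every curve class $\beta$, we have $\Sh_\beta(\pi)\cong\Spec\big(U_\beta\otimes_{S_J}\Ct\big)$.
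\end{theorem}
\begin{proof}
Let $\scrH$ be the corresponding Hilbert scheme of $\scrX_J\to\Spec\scrV_J$. It is projective over $\scrV_J$, and $\Sh_\beta(\pi)=\scrH\times_{\scrV_J}\scrR$. Since $U_\beta$ is finite over $S_J$, it suffices to prove that $\scrH\cong\Spec U_\beta$ over $S_J$. Put $\scrH':=\scrH\times_{S_J}S$.

(1) We first prove that $\scrH'$ is finite over $S$.

A closed point of $\scrH'$ is a curve $D\subseteq X_J$ with $\mathrm{H}^0(\scrO_D)=\C$. As $\scrN$ is globally generated, $\mathrm{H}^1(\scrN|_D)=0$. So the tilting equivalence $\mathbf{R}\Gamma(\scrN\otimes-)$ sends $\scrO_D$ to an $fPf$-module $M$ with $\End(M)=\C$. Its dimension is $1$ at the vertex $0$, and $\delta_j+\beta_j$ at $j\in J$.

Write $M=fL$ with $L$ an $f$-minimal $P$-module, of dimension vector $b$. Then $\End(L)=\C$, and $b-\delta$ is a nonzero element of $\Z^\Delta$. By \eqref{eq:CY},
\[
0<(b-\delta,b-\delta)=(b,b)=2-\ext^1_P(L,L).
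\]
The form is even, so $(b,b)=2$, $b-\delta\in\Phi_\beta$, and $L$ is rigid.

A rigid module has an open orbit, so there are only finitely many such $L$, and hence finitely many $D$. Thus $\scrH'$ is finite over $\scrV$. Its fibre over $\m_S$ has finite length, since all complete curves in $X_J$ lie over the singular point. So $\scrH'=\Spec O$ with $O$ finite over $S$.

(2) We next describe $O$ at the height one primes of $S$.

By equivariance and (1), the Hilbert scheme of the algebraic family is finite over $\C[\lambda_i]$, and $\scrH'$ is its base change to $S$. So \ref{thm:sim}(3) shows that $O$ is supported on the root hyperplanes. In type $A_1$, the exceptional fibre is a reduced curve with normal bundle $\scrO(-1)^{\oplus2}$ in the total space. It follows that $O_{(\gamma)}=k(\gamma)$ for $\gamma\in\Phi_\beta$, and $O_{(\gamma)}=0$ for all other positive roots.

(3) We prove that $O$ embeds in $E_\beta$.

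As in \ref{rmk:stable}, the local factor of $O$ at $D$ prorepresents deformations of the sheaf $\scrO_D$ over artinian $S$-algebras. The tangent and obstruction spaces are $\Ext^i_{X_J}(\scrO_D,\scrO_D)=\Ext^i_{fPf}(M,M)$ for $i=1,2$. So this factor is the quotient of a power series ring over $S$ in $\ext^1(M,M)$ variables by at most $\ext^2(M,M)$ equations.

By \ref{prop:chi} we have $\chi_2(M)=2$, that is, $\ext^2(M,M)=\ext^1(M,M)+1$. Since $\dim O\le n-1$ by (2), each local factor is a complete intersection of dimension $n-1$. Hence $O$ embeds in the product of its localisations at height one primes, namely $\prod_{\alpha\in\Phi_\beta}k(\alpha)$. Being integral over $S$, it lies in $E_\beta$. The embedding is $W_I$-equivariant, so $\scrH=\Spec O^{W_I}$ with $O^{W_I}=O\cap U_\beta$.

(4) Finally, we prove that $U_\beta\subseteq O$.

The sections of $\scrN$ over the universal curve form a projective $O$-module with an action of $f\Lambda f$. So every $a\in f\Lambda f$ has a trace in $O$. Over $k(\alpha)$, with $\alpha\in\Phi_\beta$, the universal curve lifts isomorphically to a rational curve of class $\alpha$ in $\scrY$. The fibre of our module there is thus $fL'$, where $L'$ is the space of sections of $\bigoplus_{i\in\Delta\cup\{0\}}\scrN_i$ on that curve. This $L'$ is a representation of $\Lambda$ of dimension vector $\delta+\alpha$. By \ref{cor:traces}(2), every element of $U_\beta$ is therefore the trace of some $a$.
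\end{proof}

\begin{cor}\label{cor:order}
We have $N_\beta(\pi)=\ord_t\mu(d_\beta)$. The scheme $\Sh_\beta(\pi)$ is empty if $\Phi_\beta=\emptyset$, and is the spectrum of a complete local ring otherwise.
\end{cor}
\begin{proof}
The second statement follows from \ref{thm:Hilb} and \ref{lem:U}. For the first, we may assume that $\Phi_\beta\ne\emptyset$. By \ref{lem:U}, the module $U_\beta\otimes_{S_J}S$ is Cohen--Macaulay with support $d_\beta=0$. By Galois descent it agrees with $E_\beta$ wherever $W_I$ acts freely, and in particular at the generic points of this support. It has length one at each of them, so \ref{lem:det} applies.
\end{proof}

For smooth flops, this formula and the resulting non-vanishing criterion are due to \cite{BKL,NW}. The vanishing statement for all crepant resolutions is in \cite{vG}.

\subsection{Toda's formula and comparisons}\label{sec:Toda}

\begin{theorem}\label{thm:Toda}
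For all $i,j\in J$,
\[
\dim_\C e_i\Lcon(\pi)e_j=\sum_\beta\beta_i\,\beta_j\,N_\beta(\pi).
\]
Consequently $\dim_\C\Lcon(\pi)=\sum_\beta|\beta|^2N_\beta(\pi)$.
\end{theorem}
\begin{proof}
By \ref{lem:basechange}, $e_i\scrA_Je_j\otimes_{S_J}S=e_i\scrA e_j$ is a summand of $\scrA$. By \ref{prop:CM}(1) it is Cohen--Macaulay, with length $\alpha_i\alpha_j$ at $(\alpha)$ for $\alpha\in\Phi^+$. Apply \ref{lem:det} with
\[
d=\prod_{\alpha\in\Phi^+}\alpha^{\alpha_i\alpha_j}=\prod_\beta d_\beta^{\,\beta_i\beta_j},
\]
and then use \ref{cor:order}.
\end{proof}

In type $A$, every $\pi$ is given by a factorisation $\scrR=\C[\![u,v,x,y]\!]/(uv-g_0\cdots g_m)$, and is obtained by blowing up the ideals $(u,g_0\cdots g_{j-1})$ for $1\le j\le m$ \cite[\S5]{IW}. In any type, if $\scrX$ is smooth, then $\GV_\beta(\pi)$ is the value of Behrend's function \cite{Be} of $\Sh_\beta(\pi)$ at the closed point, and is zero if this scheme is empty.

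\begin{prop}\label{prop:compare}
With notation as above, the following holds.
\begin{enumerate}
\item In type $A$, $N_\beta(\pi)=\dim_\C\C[\![x,y]\!]/(g_{i-1},g_j)$ if $\beta=\Curve_i+\dots+\Curve_j$, and $N_\beta(\pi)=0$ for all other $\beta$. Thus $N_\beta(\pi)$ is the invariant defined in \cite{Z}.
\item In any type, if $\scrX$ is smooth and $N_\beta(\pi)<\infty$, then $\GV_\beta(\pi)=N_\beta(\pi)$.
\end{enumerate}
\end{prop}
\begin{proof}
(1) After changing coordinates and absorbing a unit into $v$, we may assume that each $g_k$ is a Weierstrass polynomial in $x$, and that the zeros of $g_0\cdots g_m$ sum to zero. Take $t=y$. The family $\scrX_J$ is the analogous blow-up of $uv=G_0(x)\cdots G_m(x)$, where the $G_k$ are the universal monic polynomials of the same degrees subject to the same condition \cite{KM}. The map $\mu$ sends $G_k$ to $g_k$.

The roots in $\Phi$ are the differences of zeros of $G_0\cdots G_m$. So $d_\beta$ is, up to a scalar, the resultant of $G_{i-1}$ and $G_j$ if $\beta=\Curve_i+\dots+\Curve_j$, and $d_\beta=1$ otherwise. The order of the resultant of $g_{i-1}$ and $g_j$ is their intersection number, so \ref{cor:order} gives the statement.

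(2) We may assume that $\Phi_\beta\ne\emptyset$. By \ref{lem:U}, the ring $U_\beta\otimes_{S_J}\Ct$ is a quotient of the power series ring $U_\beta[\![t]\!]$, in $n$ variables, by $n$ equations. If it is artinian, then it is a complete intersection. Its normal cone is then a vector bundle, so the value of Behrend's function is the length.
\end{proof}

\section{The Contraction Algebra Determines the Invariants}\label{sec:determine}
In \S\ref{sec:ring} we define the rings $T_\beta(A)$. In \S\ref{sec:large} we study the universal representation scheme at its large points, and in \S\ref{sec:reconstruct} we prove the main results.

\subsection{Trace rings}\label{sec:ring}
Let $A$ be a $\C$-algebra that is finite over its centre $Z$, where $Z$ is a finite product of complete local noetherian rings with residue field $\C$. This holds for $\Lcon(\pi)$, which is finite over $\Ct$ by \ref{lem:basechange}. Fix a complete set of primitive orthogonal idempotents $e_j$, $j\in J$.

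\begin{definition}\label{def:T}
For a nonzero $\beta\in\N^J$, put $g:=\sum_j\beta_j^2-1$ and $Y:=\Rep_\beta(A/Z)$. A point $\eta\in Y$ is \emph{large} if it lies over a maximal ideal of $Z$ and its closure has dimension at least $g$. Define
\[
T_\beta(A)\subseteq\prod_{\eta\text{ large}}\scrO_{Y,\eta}
\]
to be the $\C$-subalgebra generated by the functions $\tr(a)$, $a\in A$. It is the zero ring if there are no large points.
\end{definition}

\begin{example}\label{ex:semisimple}
Let $A$ be a matrix algebra whose simple module has dimension vector $\gamma$, with respect to any complete set of orthogonal idempotents. Then $Y$ is empty unless $\beta=k\gamma$ for some $k\ge1$. In that case $Y$ is a smooth orbit of dimension $\sum_j\beta_j^2-k^2$, so it has a large point exactly when $k=1$. Hence, for semisimple $A$, the number $\dim_\C T_\beta(A)$ counts the simple modules of dimension vector $\beta$.
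\end{example}

\subsection{Large points}\label{sec:large}
Fix a curve class $\beta$, keep the notation $g=\sum_j\beta_j^2-1$, and set
\[
Y_J:=\Rep_\beta(\scrA_J/S_J),\qquad Y_S:=\Rep_\beta(e\scrA e/S),\qquad F:=\Rep_\beta(e\Pi e/\C).
\]
By \ref{lem:basechange}, $Y_S=Y_J\times_{S_J}S$, and $F$ is the closed fibre of both $Y_J$ and $Y_S$. We also call a point of $F$ \emph{large} if its closure has dimension at least $g$.

For $b\in\N^\Delta$ with $b|_J=\beta$, let $\Omega_b\subseteq\Rep_b(\Pi/\C)$ be the locus of $e$-minimal modules. It is open: the condition is that, at each vertex of $I$, the outgoing arrows are jointly injective and the incoming arrows are jointly surjective. Let $r\colon\Omega_b\to F$ be the restriction $L\mapsto eL$.

\begin{lemma}\label{lem:large}
We have $\dim F\le g$. The large points of $F$ are the points $r(\zeta)$, where $\zeta$ is a generic point of $\Omega_\alpha$ for some $\alpha\in\Phi_\beta$. They exist if and only if $\Phi_\beta\neq\emptyset$.
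\end{lemma}
\begin{proof}
By \ref{lem:minimal}, finitely many of the sets $r(\Omega_b)$ cover $F$, and the nonempty fibres of $r$ are free orbits of $\prod_{i\in I}\mathrm{GL}(b_i)$. By \cite[12.3]{L}, the scheme $\Rep_b(\Pi/\C)$ has pure dimension $\sum_{i\in\Delta}b_i^2-\frac12(b,b)$. So the image of each component of $\Omega_b$ has dimension
\[
\sum_{j\in J}\beta_j^2-\tfrac12(b,b)\le g,
\]
with equality if and only if $b$ is a root.

It remains to show that $\dim F\ge g$ if there is some $\alpha\in\Phi_\beta$. Use the graded form of $Y_S$ over $\C[\lambda_i]$, which has a $\C^*$-action contracting it to a point of $F$. By \ref{prop:CM}(1) and \ref{ex:semisimple}, its fibre over the generic point of $\alpha=0$ has dimension $g$. So the locus of points at which the fibre has dimension at least $g$ is nonempty. This locus is closed and $\C^*$-stable, hence meets $F$.
\end{proof}

\begin{prop}\label{prop:upper}
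For every large point $\eta\in F$, there is an $S_J$-algebra homomorphism $U_\beta\to\scrO_{Y_J,\eta}$ that sends $\tau(a)$ to $\tr(a)$ for all $a\in\scrA_J$.
\end{prop}
\begin{proof}
By \ref{lem:large}, the closure of $\eta$ contains a closed point $M=eL$, with $L\in\Omega_\alpha$ for some $\alpha\in\Phi_\beta$. As a $P$-module, $L$ is $f$-minimal, so $\chi_2(M)=2$ by \ref{prop:chi}. Put $O:=\scrO_{Y_S,M}$.

(1) We first prove that $O$ is a complete intersection of dimension $n+g-1$.

Representations of $e\scrA e$ are the representations of $f\Lambda f$ of dimension zero at the vertex $0$. As $f\Lambda f$ is flat over $S$, the obstructions to deforming $M$ over artinian $S$-algebras lie in $\Ext^2_{fPf}(M,M)$. The tangent space to $F$ at $M$ consists of the derivations $fPf\to\End_\C(M)$ that vanish on the idempotents, so it has dimension
\[
h:=\sum_j\beta_j^2-\hom(M,M)+\ext^1_{fPf}(M,M).
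\]
Hence the completion of $O$ is a quotient of $S[\![y_1,\dots,y_h]\!]$ by at most $\ext^2_{fPf}(M,M)$ equations, where
\[
n+h-\ext^2_{fPf}(M,M)=n+\sum_j\beta_j^2-\chi_2(M)=n+g-1.
\]
On the other hand, $Y_S$ is supported over the root hyperplanes and $\dim F\le g$. So $\dim O\le(n-1)+g$, and the claim follows.

(2) We next prove that $O$ is reduced, and determine its traces.

Let $\q$ be a minimal prime of $O$, lying over $\p\subseteq S$. Then
\[
n+g-1=\dim O/\q\le\dim S/\p+g,
\]
so $\p=(\gamma)$ for some $\gamma\in\Phi^+$. By the dimension formula, the component given by $\q$ has generic fibre of dimension $g$ over $S/(\gamma)$.

By \ref{prop:CM}(1), $Y_S\times_SS_{(\gamma)}$ is the representation scheme of the central simple $k(\gamma)$-algebra $(e\scrA e)_{(\gamma)}$, whose geometric simple module has dimension vector $\gamma|_J$. By \ref{ex:semisimple} this scheme is smooth over $k(\gamma)$, and it has dimension $g$ only if $\gamma|_J=\beta$. Hence $\gamma\in\Phi_\beta$, the ring $O_\q$ is a field, and in this field
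\begin{equation}\label{eq:generic}
\tr(a)=\tau_\gamma(a)\qquad\text{for all }a\in e\scrA e.
\end{equation}
Being Cohen--Macaulay and generically reduced, $O$ is reduced.

(3) By \ref{cor:traces}(1), every element of $U_\beta$ has the form $\tau(a)$ with $a\in\scrA_J$. By \eqref{eq:generic} and reducedness, every polynomial relation over $S_J$ among these elements also holds among the $\tr(a)$ in $O$, and so in its localisation $\scrO_{Y_S,\eta}$. This ring is faithfully flat over $\scrO_{Y_J,\eta}$, so the relation holds in $\scrO_{Y_J,\eta}$. Thus $\tau(a)\mapsto\tr(a)$ is a well-defined homomorphism.
\end{proof}

\subsection{Reconstruction}\label{sec:reconstruct}
The last proposition will show that $T_\beta(\Lcon(\pi))$ is a quotient of $U_\beta\otimes_{S_J}\Ct$. To prove equality we must deal with the centre of $\Lcon(\pi)$, which we do not compute. Instead, the next lemma controls all endomorphisms of a family of representations at once.

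\begin{lemma}\label{lem:minor}
Let $\alpha\in\Phi^+$, let $\zeta$ be a generic point of $\Rep_\alpha(\Pi/\C)$, and let $B$ be the local ring of $\Rep_\alpha(\scrA/S)$ at $\zeta$. Then the following holds.
\begin{enumerate}
\item $B$ is a flat $S/(\alpha)$-algebra, and $B/\m_SB$ is artinian.
\item There exists $s\in B\setminus\m_SB$ such that, for every commutative $B$-algebra $B'$, every endomorphism of the tautological $\scrA\otimes_SB'$-module $V_\alpha\otimes B'$ is scalar modulo $\Ann_{B'}(s)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Put $c:=\sum_i\alpha_i^2-1$ and $\mathfrak g:=\bigoplus_i\End(\C^{\alpha_i})$. Let $\mathfrak g_0\subseteq\mathfrak g$ be the subspace of total trace zero, which has dimension $c$. The affine space $\mathbb{A}$ of representations of the double of $\Delta$ with dimension vector $\alpha$ has dimension $2c$. Consider the moment map
\[
\nu\colon\mathbb{A}\to\mathfrak g_0,\qquad\nu(x)=\sum_a[x_a,x_{a^*}].
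\]

(1) The fibre $\nu^{-1}(0)=\Rep_\alpha(\Pi/\C)$ has pure dimension $c$ by \cite[12.3]{L}, so $\nu$ is flat along it. Taking the trace of the defining relation shows that $\alpha=0$ on $\Rep_\alpha(\scrA/S)$. This scheme is therefore the pullback of $\nu$ along the map $\Spec S/(\alpha)\to\mathfrak g_0$ given by $(\lambda_i\,\mathrm{id})_i$, which proves flatness. The ring $B/\m_SB$ is the local ring of $\nu^{-1}(0)$ at a generic point, so it is artinian.

(2) The completion of $\scrO_{\mathbb{A},\zeta}$ has the form $K[\![y_1,\dots,y_c]\!]$ for a field $K\supseteq\C$, and the components $\nu_1,\dots,\nu_c$ of $\nu$ are a system of parameters. In characteristic zero, the Jacobian determinant of a system of parameters is nonzero in the quotient by that system; indeed it generates the socle \cite{SS}. So $\det(\partial\nu_k/\partial y_l)\neq0$ in $B/\m_SB$. By the chain rule and the Cauchy--Binet formula, some $c\times c$ minor $s$ of the Jacobian matrix of $\nu$, in the linear coordinates of $\mathbb{A}$, is nonzero in $B/\m_SB$.

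For $\varepsilon\in\mathfrak g$ and a tangent vector $w$,
\[
\tr\big(\varepsilon\,d\nu_x(w)\big)=\sum_a\Big(\tr\big(w_{a^*}[\varepsilon,x_a]\big)-\tr\big(w_a[\varepsilon,x_{a^*}]\big)\Big).
\]
So the transpose of $d\nu_x$ is identified with the map $\mathfrak g/\C\to\mathbb{A}$, $\varepsilon\mapsto[\varepsilon,x]$. An endomorphism of $V_\alpha\otimes B'$ is an element of $\mathfrak g\otimes B'$ whose class in $(\mathfrak g/\C)\otimes B'$ lies in the kernel of this $2c\times c$ matrix. By Cramer's rule, $s$ annihilates that class. Its coordinates thus lie in $\Ann_{B'}(s)$.
\end{proof}

The following is the main result of the paper.

\begin{theorem}\label{thm:main}
Let $\pi$ be a crepant partial resolution of a cDV singularity, and let $\beta$ be a curve class. Then
\[
T_\beta\big(\Lcon(\pi)\big)\cong U_\beta\otimes_{S_J}\Ct,
\qquad\text{and so}\qquad
\Sh_\beta(\pi)\cong\Spec T_\beta\big(\Lcon(\pi)\big).
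\]
Moreover, every element of $T_\beta(\Lcon(\pi))$ is the trace of an element of $\Lcon(\pi)$.
\end{theorem}
\begin{proof}
Write $A:=\Lcon(\pi)$, with centre $Z$, and put $Y:=\Rep_\beta(A/Z)$ and $T:=U_\beta\otimes_{S_J}\Ct$. By \ref{thm:Hilb}, the second isomorphism follows from the first.

(1) We first construct a surjection $\varphi\colon T\to T_\beta(A)$.

The scheme $Y$ is the closed subscheme of $\Rep_\beta(A/\Ct)=Y_J\times_{S_J}\Ct$ on which $Z$ acts by scalars. Since $Z$ is finite over $\Ct$, its maximal ideals are the primes containing $t$. So the large points of $Y$ are exactly the large points of $F$ that lie in $Y$.

By \ref{prop:upper}, there is a $\Ct$-algebra homomorphism $\varphi\colon T\to\prod_\eta\scrO_{Y,\eta}$ with $\varphi(\tau(a))=\tr(a)$ for $a\in\scrA_J$. As $A=\scrA_J\otimes_{S_J}\Ct$ and $\tau(\scrA_J)=U_\beta$, its image is $\{\tr(a)\mid a\in A\}$. This set is therefore a subalgebra, and equals $T_\beta(A)$.

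It remains to prove that $\varphi$ is injective. We may assume that $\Phi_\beta\ne\emptyset$, so that $T$ is local. By Krull's intersection theorem, it suffices to prove that $\ker\varphi\subseteq t^kT$ for each $k\ge1$. Put $T_k:=T/(t^k)$, an artinian local ring with maximal ideal $\mathfrak n$.

(2) We next construct a family of $A$-modules that is flat over $T_k$.

By \ref{lem:large}, there are $\alpha\in\Phi_\beta$ and a generic point $\zeta$ of $\Omega_\alpha$ such that $\eta:=r(\zeta)$ is large. Take $B$ and $s$ from \ref{lem:minor}. By \ref{lem:U} and \ref{lem:minor}(1), $B$ is flat over $U_\beta$, with artinian closed fibre. So
\[
B_k:=B\otimes_{U_\beta}T_k
\]
is an artinian local ring with the same residue field as $B$, and it is flat, hence free, over $T_k$.

The ring $B_k/\mathfrak nB_k$ surjects onto $B/\m_SB$, so $s\notin\mathfrak nB_k$. Thus $s$ is part of a $T_k$-basis of $B_k$, and no nonzero element of $T_k$ annihilates it. In other words,
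\begin{equation}\label{eq:inj}
T_k\to\overline B:=B_k/\Ann_{B_k}(s)\quad\text{is injective.}
\end{equation}

Let $L:=V_\alpha\otimes B_k$ be the tautological $\scrA\otimes_SB_k$-module. Then $eL=V_\beta\otimes B_k$ is a module over
\[
e\scrA e\otimes_SB_k=\scrA_J\otimes_{S_J}B_k=A\otimes_{\Ct}B_k,
\]
on which $a\in\scrA_J$ has trace $\tau_\alpha(a)$ by \eqref{eq:tau}.

(3) We prove that $Z$ acts on $eL\otimes_{B_k}\overline B$ by scalars.

A composition series of $B_k$ filters $L$ by copies of its fibre at $\zeta\in\Omega_\alpha$, so $L$ is $e$-minimal. An element $z\in Z$ acts on $eL$ by a module endomorphism. By \ref{lem:minimal}, applied to the ring $\scrA\otimes_SB_k$, this extends to an endomorphism of $L$. By \ref{lem:minor}(2), it becomes scalar over $\overline B$.

(4) By (3), the module $eL\otimes_{B_k}\overline B$ defines a morphism $\Spec\overline B\to Y$, which sends the closed point to $\eta$. So $\eta$ is a large point of $Y$, and we obtain homomorphisms
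\[
T\xrightarrow{\ \varphi\ }T_\beta(A)\to\scrO_{Y,\eta}\to\overline B.
\]
The composite is $\Ct$-linear and sends $\tau(a)$ to $\tau_\alpha(a)$ for $a\in\scrA_J$. Hence it is the structure map $T\to T_k\to\overline B$. By \eqref{eq:inj} its kernel is $t^kT$, so $\ker\varphi\subseteq t^kT$.
\end{proof}

\begin{theorem}\label{thm:determine}
Let $\pi_1$ and $\pi_2$ be crepant partial resolutions of cDV singularities, with exceptional curves indexed by $J_1$ and $J_2$. If $\Lcon(\pi_1)\cong\Lcon(\pi_2)$ as $\C$-algebras, then there is a bijection $\sigma\colon J_1\to J_2$ such that the following holds.
\begin{enumerate}
\item $\Sh_\beta(\pi_1)\cong\Sh_{\sigma\beta}(\pi_2)$ and $N_\beta(\pi_1)=N_{\sigma\beta}(\pi_2)$ for every curve class $\beta$.
\item $\Curve_i$ meets $\Curve_j$ if and only if $\Curve_{\sigma(i)}$ meets $\Curve_{\sigma(j)}$.
\end{enumerate}
\end{theorem}
\begin{proof}
Both algebras are finite over a complete local ring, hence semiperfect. In a semiperfect ring, any two complete sets of primitive orthogonal idempotents are conjugate up to order. After composing with an inner automorphism, we may thus assume that the isomorphism sends $e_j$ to $e_{\sigma(j)}$ for some bijection $\sigma$.

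(1) Definition \ref{def:T} uses only the algebra and its idempotents, so $T_\beta(\Lcon(\pi_1))\cong T_{\sigma\beta}(\Lcon(\pi_2))$. Now apply \ref{thm:main}.

(2) Distinct curves $\Curve_i,\Curve_j\subseteq X_J$ meet exactly when all interior vertices of the path from $i$ to $j$ in $\Delta$ lie in $I$. Roots have connected support, and the sum of the simple roots along a path is a root. So this condition is equivalent to $\Phi_{\Curve_i+\Curve_j}\ne\emptyset$, and hence to $N_{\Curve_i+\Curve_j}\ne0$ by \ref{cor:order}. The statement follows from (1).
\end{proof}

\begin{cor}\label{cor:smooth}
If moreover $\pi_1$ and $\pi_2$ are crepant resolutions, then $\GV_\beta(\pi_1)=\GV_{\sigma\beta}(\pi_2)$ for every curve class $\beta$.
\end{cor}
\begin{proof}
Behrend's function is intrinsic to the scheme $\Sh_\beta$, so this follows from \ref{thm:determine}(1).
\end{proof}

We close with an example in which Toda's formula gives no information on one of the invariants.

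\begin{example}
Let $\Delta=D_4$, and let $J$ consist of the trivalent vertex, with curve $\Curve$. Then $S_J=\C[\![l,a,b,c]\!]$, where $2l$ is the highest root and $4a,4b,4c$ are the squares of the three outer simple roots. By \cite[1.3]{Kar},
\[
\scrA_J\cong\frac{S_J\langle x,y\rangle}{\big(x^2-a,\ y^2-b,\ (x+y-l)^2-c\big)}.
\]
The contributing classes are $\Curve$ and $2\Curve$, with
\[
d_{\Curve}=\prod\big(l\pm\sqrt a\pm\sqrt b\pm\sqrt c\big),\qquad d_{2\Curve}=2l,
\]
where the product runs over the eight choices of sign. For $k\ge1$, the arc $(l,a,b,c)\mapsto(t^k,0,0,t^{2k})$ gives a crepant partial resolution $\pi_k$ with
\[
\Lcon(\pi_k)\cong\frac{\Ct\langle x,y\rangle}{\big(x^2,\ y^2,\ xy+yx-2t^k(x+y)\big)}.
\]
By \ref{cor:order}, $N_{\Curve}(\pi_k)=\infty$ and $N_{2\Curve}(\pi_k)=k$. For every $k$, the algebra, its abelianisation and its quotient by the space of commutators are all infinite dimensional, since each surjects onto $\Ct$. Nevertheless $k$ is recovered by \ref{thm:main}, which gives $T_{2\Curve}(\Lcon(\pi_k))\cong\C[t]/(t^k)$.
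\end{example}

\begin{thebibliography}{ABCHT}

\bibitem[ABCHT]{ABCHT} T.~Abe, M.~Barakat, M.~Cuntz, T.~Hoge and H.~Terao, \emph{The freeness of ideal subarrangements of Weyl arrangements}, J. Eur. Math. Soc. \textbf{18} (2016), 1339--1348.

\bibitem[Be]{Be} K.~Behrend, \emph{Donaldson--Thomas type invariants via microlocal geometry}, Ann. of Math. (2) \textbf{170} (2009), 1307--1338.

\bibitem[Bi]{Bi} S.~Bi, \emph{Semisimple deformations of contraction algebras for smooth threefold flops}, arXiv:2611.12490.

\bibitem[Bo]{Bo} M.~Booth, \emph{On the classification of threefold flops}, arXiv:2610.24864.

\bibitem[BW]{BW} G.~Brown and M.~Wemyss, \emph{The classification of smooth 3-fold flops}, arXiv:2610.31073.

\bibitem[BKL]{BKL} J.~Bryan, S.~Katz and N.~C.~Leung, \emph{Multiple covers and the integrality conjecture for rational curves in Calabi--Yau threefolds}, J. Algebraic Geom. \textbf{10} (2001), 549--568.

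\bibitem[CS]{CS} H.~Cassens and P.~Slodowy, \emph{On Kleinian singularities and quivers}, Singularities (Oberwolfach, 1996), Progr. Math. \textbf{162}, Birkh\"auser, 1998, 263--288.

\bibitem[CB]{CB} W.~Crawley-Boevey, \emph{Geometry of the moment map for representations of quivers}, Compositio Math. \textbf{126} (2001), 257--293.

\bibitem[CBH]{CBH} W.~Crawley-Boevey and M.~P.~Holland, \emph{Noncommutative deformations of Kleinian singularities}, Duke Math. J. \textbf{92} (1998), 605--635.

\bibitem[DW1]{DW1} W.~Donovan and M.~Wemyss, \emph{Noncommutative deformations and flops}, Duke Math. J. \textbf{165} (2016), 1397--1474.

\bibitem[DW2]{DW2} W.~Donovan and M.~Wemyss, \emph{Contractions and deformations}, Amer. J. Math. \textbf{141} (2019), 563--592.

\bibitem[ELR]{ELR} P.~Etingof, F.~Latour and E.~Rains, \emph{On central extensions of preprojective algebras}, J. Algebra \textbf{313} (2007), 165--175; arXiv:math/0606403.

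\bibitem[ER]{ER} P.~Etingof and E.~Rains, \emph{Central extensions of preprojective algebras, the quantum Heisenberg algebra, and 2-dimensional complex reflection groups}, J. Algebra \textbf{299} (2006), 570--588.

\bibitem[HT]{HT} Z.~Hua and Y.~Toda, \emph{Contraction algebra and invariants of singularities}, Int. Math. Res. Not. (2018), no.~10, 3173--3198.

\bibitem[IW]{IW} O.~Iyama and M.~Wemyss, \emph{Reduction of triangulated categories and maximal modification algebras for $cA_n$ singularities}, J. Reine Angew. Math. \textbf{738} (2018), 149--202.

\bibitem[JKM]{JKM} G.~Jasso, B.~Keller and F.~Muro, \emph{The Donovan--Wemyss conjecture via the derived Auslander--Iyama correspondence}, arXiv:2301.11593.

\bibitem[JS]{JS} J.~Jelisiejew and A.~Smoktunowicz, \emph{On a conjecture by Michael Wemyss regarding the calculation of GV invariants}, arXiv:2602.05919.

\bibitem[Kar]{Kar} J.~Karmazyn, \emph{The length classification of threefold flops via noncommutative algebras}, Adv. Math. \textbf{343} (2019), 393--447; arXiv:1709.02720.

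\bibitem[KP]{KP} J.~Karmazyn and S.~Pan, \emph{Centres and semisimple deformations of contraction algebras}, arXiv:2611.09220.

\bibitem[Kat]{Kat} S.~Katz, \emph{Genus zero Gopakumar--Vafa invariants of contractible curves}, J. Differential Geom. \textbf{79} (2008), 185--195.

\bibitem[KM]{KM} S.~Katz and D.~R.~Morrison, \emph{Gorenstein threefold singularities with small resolutions via invariant theory for Weyl groups}, J. Algebraic Geom. \textbf{1} (1992), 449--530.

\bibitem[L]{L} G.~Lusztig, \emph{Quivers, perverse sheaves, and quantized enveloping algebras}, J. Amer. Math. Soc. \textbf{4} (1991), 365--421.

\bibitem[NW]{NW} N.~Nabijou and M.~Wemyss, \emph{GV and GW invariants via the enhanced movable cone}, arXiv:2109.13289.

\bibitem[P]{P} H.~Pinkham, \emph{Factorization of birational maps in dimension 3}, Singularities, Part 2, Proc. Sympos. Pure Math. \textbf{40}, Amer. Math. Soc., 1983, 343--371.

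\bibitem[R]{R} M.~Reid, \emph{Minimal models of canonical 3-folds}, Algebraic varieties and analytic varieties, Adv. Stud. Pure Math. \textbf{1}, 1983, 131--180.

\bibitem[SS]{SS} G.~Scheja and U.~Storch, \emph{\"Uber Spurfunktionen bei vollst\"andigen Durchschnitten}, J. Reine Angew. Math. \textbf{278/279} (1975), 174--190.

\bibitem[T]{T} Y.~Toda, \emph{Non-commutative width and Gopakumar--Vafa invariants}, Manuscripta Math. \textbf{148} (2015), 521--533.

\bibitem[V]{V} M.~Van den Bergh, \emph{Three-dimensional flops and noncommutative rings}, Duke Math. J. \textbf{122} (2004), 423--455.

\bibitem[vG]{vG} O.~van Garderen, \emph{Vanishing and symmetries of BPS invariants for cDV singularities}, arXiv:2207.13540.

\bibitem[Z]{Z} H.~Zhang, \emph{Gopakumar--Vafa invariants associated to $cA_n$ singularities}, arXiv:2504.03139.

\end{thebibliography}

\end{document}
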